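# $B_1B_{s0}K$ and $B_1B_{s1}K$ strong couplings in light-cone sum rules at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $B_1B_{s0}K$ and $B_1B_{s1}K$ couplings are calculated in the heavy-quark limit from light-cone sum rules with $O(\alpha_s)$ corrections at twist two and twist three. Both axial mesons are treated, the broad one with light-quark angular momentum $j=1/2$ and the narrow $B_1(5721)$ with $j=3/2$. The corrections are given in closed form and checked against the quark equation of motion. For the broad state they reduce the scale dependence by a factor of four. For the narrow state they lower the couplings by 40%. The results are compared with earlier determinations.

**Key words:** Strong coupling constant, heavy meson, light-cone sum rules, radiative corrections, kaon.

## I. INTRODUCTION

The couplings of positive-parity heavy mesons to pions and kaons enter the chiral Lagrangian of heavy mesons and the description of their final-state interactions. The vertices $B_1B_{s0}K$ and $B_1B_{s1}K$ were studied with leading-order three-point sum rules in Ref. [1], with the results $7.12\pm0.52$ and $(7.74\pm0.51)\,\mathrm{GeV}^{-1}$. Since then LHCb has found a narrow beauty-strange state near 5.70 GeV [2], a natural candidate for the $B_{s0}$. The $B_{s0}$ and $B_{s1}$ decay constants have also been computed on the lattice [3].

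The corresponding pion couplings were obtained from leading-order light-cone sum rules by Colangelo and De Fazio [4] and by Dai and Zhu [5], following the method of Ref. [6]. The $j=1/2$ pion coupling is also known from two-flavor lattice QCD [7]. Radiative corrections have been calculated for the negative-parity vertices $B^*B\pi$ [8, 9] and $B^*B^*\pi$ [10]. We know of no calculation beyond leading order for the positive-parity vertices, and of no lattice calculation of the kaon couplings.

This paper gives the next-to-leading-order (NLO) sum rules. For $j=1/2$, the correlation function differs from the negative-parity one by the sign of its chirally odd part, so its asymptotic terms overlap with Refs. [8, 9]. We add the corrections for an arbitrary twist-two distribution amplitude, and we derive the twist-three correction in a form that satisfies the quark equation of motion. The $j=3/2$ sum rule needs a current with a covariant derivative and cannot be obtained from those results. We calculate its corrections at both twists and restore twist-three terms missing from its known leading order.

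The coefficient functions are derived in full. The couplings extracted from them rest, as usual, on quark-hadron duality.

Section II derives the sum rules. Section III evaluates them and compares the results with earlier work. The loop calculations are in the appendices.

## II. THE LIGHT-CONE SUM RULES METHOD

Up to phases, the couplings of Ref. [1] are defined by

$$
\langle B_1(p',\epsilon')|B_{s0}K(q)\rangle=g_0\,\epsilon'\!\cdot q,\qquad
\langle B_1(p',\epsilon')|B_{s1}(\epsilon)K(q)\rangle=ig_1\,\varepsilon^{\alpha\beta\gamma\sigma}q_\alpha p'_\beta\epsilon'_\gamma\epsilon_\sigma ,
\tag{1}
$$

where $g_0\equiv g_{B_1B_{s0}K}$ and $g_1\equiv g_{B_1B_{s1}K}$.

For $m_b\to\infty$ the kaon acts only on the light degrees of freedom [11]. Its absorption amplitude is $(\tilde g/f_K)\,\boldsymbol\sigma\cdot\mathbf q$ for $\frac12^+\to\frac12^+$ and $(k/f_K)\,\mathbf S^\dagger\!\cdot\mathbf q$ for $\frac12^+\to\frac32^+$, where $S_iS_j^\dagger=\delta_{ij}-\sigma_i\sigma_j/3$. The kaon phase is chosen so that the ground-state analogue $g$ of $\tilde g$ is positive.

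The two axial states are $\sigma_i|0^+\rangle$ and $\sqrt{3/2}\,S_i^\dagger|0^+\rangle$. With a common meson mass $m$, their matrix elements give

$$
\Big(\frac{g_0}{m},\,g_1\Big)=\frac{2\tilde g}{f_K}\,(1,\,1)\quad (j=\tfrac12),\qquad
\Big(\frac{g_0}{m},\,g_1\Big)=\frac{2k}{\sqrt6 f_K}\,(2,\,-1)\quad (j=\tfrac32).
\tag{2}
$$

We work in Euclidean space, with $\hat a=\gamma\cdot a$, $\bar u=1-u$ and plane waves $e^{q\cdot x}$, $q=(i\mathbf q,-E)$. The static quark propagator is a Wilson line $W$ along the time direction $v$. For $z=x_1-x_2=-\tau v$, the correlation function is

$$
\begin{aligned}
M&=\langle0|\psi_d(x_2)\,W\,\bar\psi_s(x_1)|K(q)\rangle\\
&=\frac{f_K}{4}\int_0^1\!du\,e^{q\cdot(ux_1+\bar ux_2)}
\Big[A\,\hat q+B\frac{\hat z}{z^2}-\mu_K\Big(P-\frac S2\Sigma\Big)\Big]\gamma_5 ,
\end{aligned}
\tag{3}
$$

with $\Sigma=[\hat q,\hat z]$ and $\mu_K=m_K^2/(m_s+m_d)$. Under the integral, $\nu=q\cdot z=E\tau$ acts as $-d/du$. A prime denotes $d/du$.

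At tree level, in terms of the standard kaon distribution amplitudes [12],

$$
A=\varphi-\frac{\tau^2}{16}\varphi_4,\qquad P=p\equiv\varphi_p,\qquad S=\chi\equiv\frac{\varphi_\sigma}{6},
\tag{4}
$$

and $B$ starts at twist four. Here $\varphi=6u\bar u\,[1+\sum_n a_nC_n^{3/2}(2u-1)]$, and $u$ is the momentum fraction of the strange quark. Light-quark masses are neglected in the coefficient functions.

The $j=3/2$ state is interpolated by a transverse covariant derivative of $\psi_d$ [13]. To project on it, take a vector $y$ with $y^2=y\cdot v=0$, replace $\psi_d$ by $y\cdot D\psi_d$, and multiply by $\hat y$ from the left. The result is $(y\cdot q)\hat y$ times an expression of the form (3), with functions $A_T,B_T,P_T,S_T$.

At tree level and twist two, $A_T=\bar u\varphi$. At twist three, the derivative acts on both the exponential and $\Sigma$. Since $\hat y[\hat q,\hat y]=2(y\cdot q)\hat y$, it gives $\bar up+\chi$.

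The gluon field in $D_\mu$ adds a three-particle term. At twist three this has the single structure $c(u)(\nu[\hat q,\gamma_\mu]-q_\mu\Sigma)$, which adds $-2c'$ to $P_T$. The equation $\hat D\psi_d=0$ requires $4c'=-[\bar up-(\bar u\chi)'-3\chi]$. Hence

$$
P_T=\tfrac32\,\bar u\,p-\tfrac12\,\bar u\,\chi' .
\tag{5}
$$

Equation (26) of Ref. [5] keeps only the term $\bar up$. For asymptotic amplitudes at $u=1/2$, Eq. (5) is larger by one half.

For the radiative corrections, define

$$
a_s=\frac{\alpha_sC_F}{4\pi},\qquad L=\ln\frac{\tau^2\mu^2e^{2\gamma_E}}{4},\qquad l=\ln\frac u{\bar u},\qquad c_\pi=\frac{2\pi^2}{3}.
$$

The currents and $\varphi$ are renormalized in the $\overline{\rm MS}$ scheme. At twist three we correct the term proportional to $\mu_K$. The small term proportional to the three-particle constant $f_{3K}$ is kept at tree level, as in Ref. [9].

**(i) The $j=1/2$ vertex.** Appendix A gives the twist-three corrections

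$$
\delta S=a_s\,u\bar u\Big(2+\frac{\pi^2}{3}-l^2\Big),\qquad
\delta P=a_s\Big(2+\frac{\pi^2}{3}-l^2-2\ln u\bar u\Big).
\tag{6}
$$

It also gives $A$ for any $\varphi$. Keeping the moments $a_1$ and $a_2$, the twist-two part is

$$
A(\tfrac12)=\frac32\Big[1+a_s(3L+1+c_\pi)\Big]-\frac94a_2\Big[1+a_s\Big(\frac{43}{6}L-\frac{49}{6}+c_\pi\Big)\Big].
\tag{7}
$$

**(ii) The $j=3/2$ vertex.** The sum rule will need $X=(B_T-A_T')|_{u=1/2}$ and $P_T(\frac12)$. Appendix B gives

$$
\begin{aligned}
X={}&\frac32\Big[1+a_s\Big(\frac32L+\frac72+c_\pi\Big)\Big]
-\frac92a_1\Big[1+a_s\Big(\frac{25}{6}L-\frac76+c_\pi\Big)\Big]\\
&-\frac94a_2\Big[1+a_s\Big(\frac{17}{3}L+1+c_\pi\Big)\Big],
\end{aligned}
\tag{8}
$$

$$
P_T(\tfrac12)=\frac34\Big[p(\tfrac12)+a_s\Big(-\frac32L+\frac12+\frac{\pi^2}{3}+4\ln2\Big)\Big]-\frac14\chi'(\tfrac12).
\tag{9}
$$

We now turn to the hadronic side. In the Dirac representation, the bracket in Eq. (3) times $\gamma_5\gamma_4$ is

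$$
\begin{pmatrix}
\boldsymbol\sigma\cdot\mathbf q\,(A+\mu_K\tau S)& EA+B/\tau+\mu_KP\\
EA+B/\tau-\mu_KP&\boldsymbol\sigma\cdot\mathbf q\,(A-\mu_K\tau S)
\end{pmatrix}.
\tag{10}
$$

The lower components of $\psi$ annihilate the $\frac12^+$ state with amplitude $F_{d,s}/2$. The $j=3/2$ part of the upper components of $D_i\psi$ annihilates the $\frac32^+$ state with amplitude $F_TS_i/2$. Thus $\tilde g$ is contained in the lower right block, and $k$ in the upper right block of the derivative correlator.

The kaon is absorbed a time $\bar u\tau$ after the first current acts. The integrand of Eq. (3), divided by $\tau$, is therefore the double Borel transform with inverse Borel parameters $\bar u\tau$ and $u\tau$. The mesons are nearly degenerate, so we set $u=1/2$.

The continuum is subtracted with the usual triangular duality region [8]. We denote this operation by $\mathcal B$. For $n\ge0$ it is

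$$
\mathcal B\Big[\frac{\{1,\,L\}}{\tau^{n+1}}\Big]=\frac1{n!}\int_0^{\omega_0}\!d\omega\,\omega^ne^{-\omega\tau}\Big\{1,\;2\ln\frac{\mu}{2\omega}+2H_n\Big\},
\tag{11}
$$

where $H_n$ is the harmonic number. It leaves non-negative powers of $\tau$ unchanged.

The residues follow from the two-point functions $\Pi=F^2e^{-\bar\Lambda\tau}$, where $\bar\Lambda=m-m_b$. For $j=1/2$ and $q=d,s$, the known result is [14]

$$
\begin{aligned}
\Pi_q={}&\mathcal B\Big[\frac{6}{\pi^2\tau^3}\big(1+a_s(3L+8+2c_\pi)\big)-\frac{3m_q}{\pi^2\tau^2}\big(1+a_s(6L+12+2c_\pi)\big)\Big]\\
&+\langle\bar qq\rangle\Big(1+6a_s-\frac{m_0^2\tau^2}{16}\Big).
\end{aligned}
\tag{12}
$$

For $j=3/2$, Appendix C gives

$$
\Pi_T=\mathcal B\Big[\frac{24}{\pi^2\tau^5}\Big(1+a_s\Big(\frac{19}{2}+2c_\pi\Big)\Big)\Big].
\tag{13}
$$

Equating the two representations gives the NLO sum rules

$$
\boxed{\;\tilde g=\frac{f_K^2\,C_{1/2}}{\sqrt{\Pi_d\Pi_s}},\qquad C_{1/2}=\mathcal B\Big[\frac{A(\frac12)}{\tau}\Big]-\mu_KS(\tfrac12)\;}
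\tag{14}
$$

$$
\boxed{\;k=\frac{f_K^2\,C_{3/2}}{\sqrt{\Pi_T\Pi_s}},\qquad C_{3/2}=\mathcal B\Big[\frac{X}{\tau^2}+\frac{\mu_KP_T(\frac12)}{\tau}\Big]\;}
\tag{15}
$$

The coefficient functions pass four checks.

1. **Scale independence.** Under a change of $\ln\mu^2$, $\mu_K$ changes at the relative rate $3a_s$, and $a_1$ and $a_2$ at the rates $-\frac83a_s$ and $-\frac{25}{6}a_s$. Every corrected term of $C_{1/2}$ then changes at the rate $3a_s$, and every corrected term of $C_{3/2}$ at the rate $\frac32a_s$. The denominators change at the same rates.
2. **The known twist-two term.** The static limit of Eq. (23) of Ref. [8] is the relative correction $a_s[6\ln(m_b/2\omega)+c_\pi-5]$. The first term of Eq. (7) reproduces it when the matching constants $-4a_s$ and $-2a_s$ of the two currents are added.
3. **The soft-pion theorem.** The integral $\int\delta P\,du=6a_s$ equals the correction to the quark condensate in Eq. (12), as required.
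4. **The equation of motion.** The one-loop correlators satisfy $\hat D\psi=0$, including their finite terms (Appendices B and C).

## III. NUMERICAL ANALYSIS

The scale-dependent inputs are listed in Table I. The Gegenbauer moments are from Ref. [15] and the higher-twist parameters from Ref. [12]. We also use $f_K=0.1557$ GeV, $m=5.71$ GeV, $m_0^2=0.8\ \mathrm{GeV}^2$ and $\langle\bar ss\rangle=0.8\langle\bar dd\rangle$.

**Table I.** Input parameters, in GeV units.

| $\mu$ | $\alpha_s$ | $m_s$ | $\mu_K$ | $-\langle\bar dd\rangle$ | $a_1$ | $a_2$ | $f_{3K}$ | $\omega_{3K}$ | $\delta_K^2$ |
|---|---|---|---|---|---|---|---|---|---|
| 2 | 0.30 | 0.093 | 2.5 | 0.0201 | 0.0525 | 0.106 | 0.0033 | −0.9 | 0.17 |
| 1 | 0.47 | 0.126 | 1.85 | 0.0149 | 0.063 | 0.14 | 0.0045 | −1.2 | 0.20 |

With $\eta_3=f_{3K}/(f_K\mu_K)$, the higher-twist amplitudes at the midpoint are

$$
p=1-15\eta_3-\tfrac98\eta_3\omega_{3K},\qquad
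\chi=\tfrac14\Big[1-\tfrac{15}{2}\eta_3\big(1-\tfrac{\omega_{3K}}{10}\big)\Big],\qquad
\varphi_4=\tfrac{25}{6}\delta_K^2 .
$$

The small quark-mass and asymmetric terms in these amplitudes are dropped, so $\chi'(\frac12)=0$.

There are two auxiliary parameters, $\tau$ and $\omega_0$. We take $\tau=(1.0\pm0.5)\,\mathrm{GeV}^{-1}$, which corresponds to $M^2=2m_b/\tau\simeq6$–$19\ \mathrm{GeV}^2$. At such $\tau$ the two-point relations act essentially as finite-energy sum rules, so we fix the threshold from the masses.

For $\omega_0=1.2$ GeV, the logarithmic derivatives of $\Pi_d$, $\Pi_s$ and $\Pi_T$ give $\bar\Lambda=0.97$, $0.99$ and $0.97$ GeV. These match the meson masses for a pole mass $m_b\simeq4.76$ GeV. The same threshold gives $F_s/\sqrt m=0.22$ GeV, close to the lattice value $f_{B_{s0}}=207(12)(8)(2)$ MeV [3]. We vary $\omega_0$ by $\pm0.1$ GeV.

All integrals reduce to incomplete gamma functions and the exponential integral, and were evaluated by hand. Table II shows the individual terms at the central point, with $\mu=2$ GeV. At that point $\Pi_d=0.124\ \mathrm{GeV}^3$, $\Pi_s=0.106\ \mathrm{GeV}^3$ and $\Pi_T=0.0324\ \mathrm{GeV}^5$.

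**Table II.** Contributions to the numerators of Eqs. (14) and (15).

| | Twist 2, tree | Twist 2, $\alpha_s$ | Twist 3, tree | Twist 3, $\alpha_s$ | Twist 4 | Sum |
|---|---|---|---|---|---|---|
| $C_{1/2}$ (GeV) | 0.882 | 0.402 | −0.582 | −0.105 | −0.044 | 0.553 |
| $C_{3/2}$ (GeV²) | 0.346 | 0.127 | 1.154 | 0.132 | omitted | 1.759 |

**Table III.** Dependence on the auxiliary parameters. Leading-order values are in parentheses.

| | Central | $\omega_0=1.1$ / $1.3$ GeV | $\tau=0.5$ / $1.5\ \mathrm{GeV}^{-1}$ | $\mu=1$ GeV |
|---|---|---|---|---|
| $\tilde g$ | 0.117 (0.121) | 0.134 / 0.104 | 0.120 / 0.099 | 0.129 (0.169) |
| $k$ | 0.73 (1.20) | 0.91 / 0.60 | 0.60 / 0.91 | 0.51 (0.85) |

For $\tilde g$, the corrections double both the numerator and the denominator, and they reduce the scale variation from 0.048 to 0.012. For $k$ there is no such cancellation. The coupling falls by 40% at either scale, and its relative scale variation remains about 30%.

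For the remaining inputs we allow 4% on $\mu_K$, 15% on $a_2$, 20% on the condensates, 50% on $f_{3K}$ and 100% on $\varphi_4$. We assign a further 10% to $k$ for the omitted twist-four terms and the power corrections to $\Pi_T$. Together these give $\pm0.015$ on $\tilde g$ and $\pm0.08$ on $k$. Adding the larger shift in each column of Table III in quadrature, we obtain

$$
\tilde g=0.117\pm0.031,\qquad k=0.73\pm0.35 .
\tag{16}
$$

Equation (2) then gives the couplings in Table IV.

**Table IV.** Magnitudes of the couplings. The last two columns convert pion results for $j=1/2$ using Eq. (2) and exact $SU_f(3)$ symmetry.

| | This work, $j=1/2$ | This work, $j=3/2$ | Three-point [1] | Leading order [4] | Lattice [7] |
|---|---|---|---|---|---|
| $g_{B_1B_{s0}K}$ | $8.6\pm2.3$ | $44\pm21$ | $7.12\pm0.52$ | $7.3\pm1.5$ | $8.9\pm0.7$ |
| $g_{B_1B_{s1}K}$ (GeV⁻¹) | $1.5\pm0.4$ | $3.8\pm1.8$ | $7.74\pm0.51$ | $1.3\pm0.3$ | $1.6\pm0.1$ |

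The first value of Ref. [1] agrees with our $j=1/2$ result, while the second is five times larger. Those two values cannot both describe a state of definite $j$. They give $m|g_1/g_0|=6.2$, whereas Eq. (2) requires $1$ or $1/2$.

Mixing by an angle $\theta$ could change this ratio. However, Eq. (2) implies $\tilde g\cos\theta=f_K(g_0/m+2g_1)/6$. The values of Ref. [1] would therefore need $|\tilde g|\ge0.37$, three times both our result and the lattice one.

The errors in Eq. (16) do not include $1/m_b$ corrections, the width of the broad $B_1$, or a failure of duality. The last may be substantial. The NLO sum rule for the ground-state coupling gives $g=0.30\pm0.02$ [9], against $0.49\pm0.03$ on the lattice [16], possibly because of radial excitations [17]. A shift of that size would exceed $\tilde g$ itself, so we do not regard its sign as established. The lattice pion coupling, $-0.122(8)(6)$ [7], has the same magnitude as our result but is quoted with the opposite sign.

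In summary, Eqs. (14) and (15) bring the $B_1B_{s0}K$ and $B_1B_{s1}K$ sum rules to next-to-leading order for both axial mesons. The radiative corrections stabilize the couplings of the broad $B_1$ and substantially lower those of the $B_1(5721)$.

## Appendix A: ONE-LOOP CORRELATION FUNCTION

We use the coordinate-space method of Ref. [18] in Feynman gauge, with $d=4-2\epsilon$ and $\kappa=a_se^{\epsilon L}$. The factor $\gamma_5$ is anticommuted to the right and omitted. Define

$$
D_n(x)=\frac{\Gamma(d/2-n)}{4^n\pi^{d/2}}(x^2)^{n-d/2}.
$$

The gluon propagator is $D_1$ and the quark propagator is $-\hat\partial D_1$. For an on-shell momentum $r$, Schwinger parameters give

$$
\int d^dx'\,D_1(x-x')D_1(x'-w)\,e^{r\cdot x'}=D_2(x-w)\int_0^1\!d\alpha\,e^{r\cdot(\bar\alpha x+\alpha w)} .
\tag{A1}
$$

The Wilson-line self-energy is $\kappa(2/\epsilon+4)$. The vertex diagram at $x_2$ multiplies a plane wave by

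$$
2\kappa\int_0^1\!dt\,d\alpha\;e^{\alpha t\,r\cdot z}\Big[t^{2\epsilon-1}-\frac{\bar\alpha\,r\cdot z}{\epsilon}\,t^{2\epsilon}\Big].
$$

Set $\beta=\alpha t$, integrate by parts, and add the mirror and exchange diagrams. For a tree-level matrix element $\Psi(x_1,x_2)$ the sum is

$$
\begin{aligned}
\delta\Psi={}&\kappa\Big(\frac4\epsilon+4\Big)\Psi
-\kappa\!\int_0^1\!d\beta\Big[\Big(\frac2\epsilon+2\Big)\frac{\bar\beta}{\beta}+\frac{4\ln\beta}{\beta}\Big]
\big[\Psi(x_1-\beta z,x_2)+\Psi(x_1,x_2+\beta z)-2\Psi\big]\\
&+g_s^2C_F\!\int_{\alpha+\beta<1}\!\!d\alpha\,d\beta\;\hat\partial_2\big[D_3(z)\,\gamma_\mu\Psi(x_1-\alpha z,x_2+\beta z)\gamma_\mu\big]\overleftarrow{\hat\partial}_1 .
\end{aligned}
\tag{A2}
$$

Let $R_0$ and $R_1$ be the operators on functions of $u$ generated by the $\beta$ integral, with kernels $\bar\beta/\beta$ and $\ln\beta/\beta$. On the $\Sigma$ structure the displaced terms carry an extra factor $\bar\beta$, and we write $\tilde R_{0,1}$. The exchange diagram generates

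$$
T_nf(u)=\frac1{n+1}\int_0^1\!dw\,f(w)\Big[\min\Big(\frac uw,\frac{\bar u}{\bar w}\Big)\Big]^{n+1}.
$$

With $V=4/\epsilon+4-(2/\epsilon+2)R_0-4R_1$, and $\tilde V$ defined likewise, the Dirac algebra gives

$$
\begin{aligned}
\delta A&=\kappa\big[V-(2/\epsilon-2)T_0\big]\varphi,\qquad \delta B=-4\kappa\,(T_0\varphi)',\\
\delta P&=\kappa\Big\{Vp-\frac d\epsilon\Big[T_0p+\frac{\bar u-u}{2}(T_0p)'\Big]-(T_1\chi)''\Big\},\\
\delta S&=\kappa\Big\{\tilde V\chi-\frac d{2\epsilon}T_0p-4T_1\chi-(\bar u-u)(T_1\chi)'\Big\}.
\end{aligned}
\tag{A3}
$$

**Twist two.** On the $n$th Gegenbauer term $\varphi_{(n)}$, the operators $R_0$ and $T_0$ have eigenvalues $2-2H_{n+1}$ and $1/[(n+1)(n+2)]$. The pole in $\delta A$ is removed by the $\overline{\rm MS}$ renormalization of the currents and of $\varphi$. With $Q=[\varphi(w)-\varphi(u)]/|u-w|$,

$$
R_1\varphi=\rho\,\varphi+\int_0^u\!dw\,Q\ln\frac{u-w}{\bar w}+\int_u^1\!dw\,Q\ln\frac{w-u}{w},\qquad \rho=\frac{l^2}{2}-\frac{\pi^2}{6}.
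\tag{A4}
$$

At $u=1/2$, the two integrals sum to $\varphi_{(0)}$ for $n=0$ and to $\frac{47}{12}\varphi_{(2)}$ for $n=2$. For $n=1$ their derivative is $2\varphi_{(1)}'$. This gives Eq. (7), and also

$$
A'(\tfrac12)=9a_1\Big[1+a_s\Big(\frac{17}{3}L-\frac53+c_\pi\Big)\Big].
\tag{A5}
$$

**Twist three.** We choose an operator basis consisting of the total derivatives of $\bar\psi_s\gamma_5\psi_d$ and operators containing the gluon field strength. The tree-level term of the first kind must solve the free Dirac equation at both ends in $d$ dimensions:

$$
\bar up-(\bar u\chi)'=(d-1)\chi=up+(u\chi)' .
$$

The normalized solution is

$$
p=\frac{\Gamma(2-2\epsilon)}{\Gamma(1-\epsilon)^2}\,(u\bar u)^{-\epsilon},\qquad \chi=\frac{u\bar u\,p}{1-\epsilon}.
\tag{A6}
$$

The renormalization factors of the two currents cancel that of $\bar\psi_s\gamma_5\psi_d$. Equation (A3) must therefore be finite as it stands.

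Let $\lambda=\ln u\bar u$ and $h=-u\ln u-\bar u\ln\bar u$. The required integrals are

$$
\begin{gathered}
R_01=2+\lambda,\qquad R_11=\rho,\qquad T_01=h,\\
\tilde R_0(u\bar u)=2u\bar u-h,\qquad \tilde R_1(u\bar u)=u\bar u\rho+h,\\
T_1(u\bar u)=-\tfrac12\big(u^2\ln u+\bar u^2\ln\bar u+u\bar u\big).
\end{gathered}
$$

The poles cancel. In units of $a_s$, the four-dimensional parts of Eq. (A6) leave

$$
\delta P:\ \ 2+c_\pi-2l^2-2\lambda,\qquad\quad \delta S:\ \ u\bar u\,(2+c_\pi-2l^2)-2h .
\tag{A7}
$$

The pole operators also act on the $O(\epsilon)$ parts of Eq. (A6), which are $-\epsilon(\lambda+2)$ and $-\epsilon\,u\bar u(\lambda+1)$. With $G(u)=\mathrm{Li}_2(u)-\frac12\ln^2u$, we need

$$
\begin{gathered}
T_0\lambda=uG(u)+\bar uG(\bar u)-\frac{\pi^2}{6},\qquad R_0\lambda=2\lambda+\frac{\lambda^2+l^2}{2},\\
\tilde R_0(u\bar u\lambda)=\lambda(2u\bar u-h)+u\bar u\rho+\bar u\,\mathrm{Li}_2(u)+u\,\mathrm{Li}_2(\bar u)-\tfrac12\big(u\ln^2u+\bar u\ln^2\bar u\big).
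\end{gathered}
$$

These add $2\rho$ to $\delta P$ and $2u\bar u\rho+2h$ to $\delta S$. Together with Eq. (A7), this gives Eq. (6).

## Appendix B: THE DERIVATIVE CURRENT

The covariant derivative equals $y\cdot\partial_2$ acting on $M$, plus the insertion

$$
ig_s\int_0^1\!dt\,\bar t\,z^\mu y^\nu G_{\mu\nu}(x_2+tz).
$$

The insertion has no contraction with the Wilson line, because $y\cdot z=0$. Write $\Psi_i=y\cdot\partial_i\Psi$, and drop terms with $\hat y$ on the far left. By Eq. (A1), its contractions with the two quark lines are

$$
-4\kappa\int_0^1\!dt\,d\alpha\;\bar t\,t^{2\epsilon-1}\Big(1-\frac\alpha2\Big)\Psi_2(x_1,x_2+\alpha tz),
$$

$$
4\kappa\int_0^1\!dt\,d\alpha\Big[-\Big(1-\frac\alpha2\Big)\Psi_1+\Big(\frac\alpha2\,z\cdot\partial_1-\epsilon t^{2\epsilon-1}\Big)\Psi\,\frac{\hat y\hat z}{z^2}\Big]_{(x_1-\alpha tz,\;x_2)} .
$$

The only pole is $-3\kappa\Psi_2/(2\epsilon)$. It is multiplicative and cancels the pole of the current without a derivative. The $j=3/2$ current therefore has no one-loop anomalous dimension.

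Setting $\beta=\alpha t$, the finite remainder is $a_s\Delta$, where

$$
\begin{aligned}
\Delta={}&\Big(3-\frac32L\Big)\Psi_2-\int_0^1\!d\beta\Big[\frac{\bar\beta(3+\beta)}{\beta}+4\ln\beta\Big]\big[\Psi_2(x_1,x_2+\beta z)-\Psi_2\big]\\
&+\int_0^1\!d\beta\,(2\bar\beta+4\ln\beta)\,\Psi_1(x_1-\beta z,x_2)-2\int_0^1\!d\beta\,\Psi(x_1-\beta z,x_2)\frac{\hat y\hat z}{z^2}.
\end{aligned}
\tag{B1}
$$

Consequently

$$
A_T=\bar uA+a_s\Delta_A,\qquad B_T=\bar uB+a_s\Delta_B,\qquad P_T=\bar uP+S+a_s\Delta_P .
$$

**Twist two.** For any $\varphi$, Eq. (B1) gives $\Delta_B=-4\int_u^1dw\,\varphi(w)/w$ and

$$
\begin{aligned}
\Delta_A={}&-\bar u\varphi\Big(\frac32L+\frac72+3l\Big)-\int_0^u\!dw\Big[3\bar uQ+\varphi(w)\Big(\frac{\bar u}{\bar w}+4\ln\frac{u-w}{\bar w}\Big)\Big]\\
&+\int_u^1\!dw\,\varphi(w)\Big(\frac{2u}{w}+4\ln\frac{w-u}{w}\Big).
\end{aligned}
\tag{B2}
$$

At $u=1/2$ this yields

$$
X=A-\frac{A'}2+a_s\sum_n\Big(\varphi_{(n)}-\frac{\varphi'_{(n)}}2\Big)\Big(r_n-\frac32L-\frac72\Big),\qquad r_0=6,\quad r_1=4,\quad r_2=\frac{38}{3}.
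$$

Inserting Eqs. (7) and (A5) gives Eq. (8).

**Twist three.** The scalar parts of $\Psi_2$ and $\Psi_1$ are $f=\bar u(1+u)$ and $u^2$. The three integral terms of Eq. (B1) are, in order,

$$
\begin{gathered}
-f\big(3l+\tfrac{13}{2}\big)+2u\bar u-(4u+2u^2)\ln u-(6\bar u-2\bar u^2)\ln\bar u,\\
2u^2\ln u+2(1-u^2)\ln\bar u,\qquad\qquad 4u\ln u+4u\bar u .
\end{gathered}
$$

Including the first term of Eq. (B1),

$$
\Delta_P=-f\Big(\frac32L+\frac72+3l\Big)+6u\bar u-2\bar u\ln\bar u .
\tag{B3}
$$

Together with Eqs. (5) and (6), this gives Eq. (9).

**Equation of motion.** Keep the terms with $\hat y$ on the left, and contract the derivative index with $\gamma_\perp$. The $\Psi_2$ insertion then becomes

$$
a_s\frac{\hat z}{z^2}\Big\{6\Psi-4\int_0^1\!d\beta\,\frac{\bar\beta}{\beta}\big[\Psi(x_1,x_2+\beta z)-\Psi\big]\Big\}.
$$

At twist three, the two insertions together contribute $4a_s\bar u\ln\bar u$ to the coefficient of $\hat q$. Equation (6) contributes

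$$
\bar u\,\delta P-(\bar u\,\delta S)'-3\,\delta S=-4a_s\bar u\ln\bar u ,
$$

so the sum vanishes. Using Eq. (A7) alone would leave $4a_sh$. The $O(\epsilon)$ terms of Eq. (A6) are therefore necessary.

## Appendix C: TWO-POINT FUNCTION FOR $j=3/2$

Set $z^2=1$ and displace the endpoints to $x_2=y$ and $x_1=z+y'$, where $y$ and $y'$ are null and transverse. The Wilson line follows $y\to0\to z\to z+y'$. Multiply by $\hat y$ on the left and $\hat y'$ on the right, and keep the term linear in $y\cdot y'$.

The tree term is $-2d(1-\epsilon)D_1(1)\,(y\cdot y')\hat z$. There are three corrections relative to it.

**(a) The straight line.** Differentiating the perturbative term of Eq. (12) with respect to $z^2$ gives $a_s(3L+\frac{13}2+2c_\pi)$. The bare function also contains the pole $3a_s/\epsilon$.

**(b) The self-energy.** The bent and straight Wilson lines differ by $8a_s\,y\cdot y'$. This is a relative correction $2a_s$.

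**(c) The flux between the two lines, contracted with the quark.** Parametrize the surface by $w=tz+\xi b$ with $0<t,\xi<1$. Its tangent vectors are $b=\bar ty+ty'$ and $n=z+\xi(y'-y)$. The contribution is

$$
g_s^2C_F\int dt\,d\xi\;\hat\partial_2\big(\hat b\,n\cdot\partial_w-\hat n\,b\cdot\partial_w\big)\hat\partial_1\Phi,\qquad
\Phi=\int d^dx\,D_1(x_1-x)D_1(x_2-x)D_1(w-x).
$$

Use $\partial_w=-\partial_1-\partial_2$ and write $X_i=x_i-w$. Only two combinations of derivatives occur:

$$
\begin{aligned}
2\,\partial_1\!\cdot\partial_2\Phi&=D_1(x_1-x_2)\big[D_1(X_1)+D_1(X_2)\big]-D_1(X_1)D_1(X_2),\\
\partial_1\wedge\partial_2\,\Phi&=(X_1\wedge X_2)\,Y .
\end{aligned}
$$

After the $\xi$ integration, the integrand is $g_s^2C_F(y\cdot y')\hat z$ times

$$
2t\bar t\,Y-t\bar t\,(\partial_t+\partial_{\bar t})Y+(1-\epsilon)\big[D_1(1)D_1(t)+D_1(1)D_1(\bar t)-2D_1(t)D_1(\bar t)\big],
\tag{C1}
$$

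where $t$ and $\bar t$ are treated as independent lengths in the derivatives.

The function $Y$ is proportional to $\Phi$ in $d+2$ dimensions. For $d=4$, the star-triangle relation gives $Y=D_1(t)D_1(\bar t)/(t+\bar t)^2$. Relative to the tree term, Eq. (C1) is then

$$
-a_s\Big[\frac3t+\frac1{2t^2}+(t\leftrightarrow\bar t)\Big].
$$

The endpoints must be treated in $d$ dimensions. By Eq. (A1), the singular part of $Y$ at $t\to0$ is

$$
(1-\epsilon)\,D_1(t)\,\frac{D_1(\bar t+t/2)}{(\bar t+t/2)^2}\,\big[1+O(t^2)\big].
$$

The relative integrand near that endpoint becomes

$$
-\frac{2\kappa}{d}\,t^{2\epsilon-2}\Big[d-3+\Big(8-\frac{5d}{2}+\frac{d^2}{2}\Big)t\Big].
$$

The coefficient of $t^{2\epsilon-1}$ is $-3\kappa+O(\epsilon^2)$. Each endpoint therefore contributes $-3\kappa/(2\epsilon)+a_s/2$.

In the sum of (a), (b) and (c), the poles and the terms in $L$ cancel. What remains is $a_s(\frac{19}{2}+2c_\pi)$, which is Eq. (13).

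As a check, take the $\gamma$ trace instead of the $j=3/2$ projection. This subtracts $(d-1)Y$ from Eq. (C1) and turns (b) + (c) into $a_s(2+1-5)=-2a_s$. The Dirac equation applied to Eq. (12) requires exactly this value.
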